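\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\renewcommand{\thesection}{\S\,\arabic{section}}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\St}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\title{The controlled structure set as a relative $\LL$-homology group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p:K\to B$ be a $UV^1$-map from a closed oriented topological manifold of
dimension $n\ge5$ to a finite-dimensional compact metric ANR. Hegenbarth and
Repov\v s identified the controlled structure set $\St_{\eps,\delta}(K\to B)$
with a subgroup of $H_{n+1}(B,K,\LL)$, compatibly with the controlled surgery
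sequence and with forgetting control. We give a short proof of their theorem.
We define the inverse of their map by a formula on the chain level, and compute
its change under a normal bordism by gluing three algebraic Poincar\'e pairs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a closed oriented topological manifold of dimension
$n\ge5$, $B$ is a finite-dimensional compact metric ANR, and $p:K\to B$ is a
$UV^1$-map. Components can be treated separately, so we take $K$ connected and
put $\pi=\pi_1(K)=\pi_1(B)$. We write $\St(K)$ for the simple topological
structure set. A \emph{$\delta$-equivalence} is a homotopy equivalence
$h:M\to K$ from a closed $n$-manifold whose homotopies have tracks of size
$<\delta$ in $B$. Two of them, $h$ and $h'$, are \emph{$\eps$-related} if $h$
is $\eps$-homotopic over $B$ to $h'g$ for some homeomorphism $g$. For suitable
$\eps$ and $\delta$ this is an equivalence relation, and its classes form the
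controlled structure set $\St_{\eps,\delta}(K)=\St_{\eps,\delta}(K\to B)$ of
Pedersen, Quinn and Ranicki \cite{PQR}. Forgetting control maps this set to
$\St(K)$.

Let $\LL$ be the $4$-periodic quadratic $L$-spectrum of $\ZZ$. For any map
$K\to X$ which is an isomorphism on $\pi_1$, Ranicki's theory \cite{Ran2}
provides a map
\[
b:H_{n+1}(X,K,\LL)\to\St(K),
\]
natural in $X$ (see \S2). Dranishnikov, Ferry and Weinberger \cite{DFW} used
it, with $X$ the second Postnikov stage of $K$, to describe the structures
coming from cell-like maps. Hegenbarth and Repov\v s \cite{HR1} related $b$ to
$\St_{\eps,\delta}(K)$. The three theorems below are theirs; our purpose is to
simplify the proof. The first is a consequence of the other two.

\begin{theorem}
For every $p$ as above, the image of $\St_{\eps,\delta}(K\to B)$ in $\St(K)$
lies in the image of $b:H_{n+1}(B\pi,K,\LL)\to\St(K)$.
\end{theorem}

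Let $\LL^+\to\LL$ be the $1$-connective cover, so that $\LL_0^+=G/TOP$. Its
cofibre has homotopy only in degrees $\le0$. Since $\dim K=n$, it follows that
\begin{equation}\label{conn}
H_{n+1}(K,\LL^+)=H_{n+1}(K,\LL),\qquad H_n(K,\LL^+)\subset H_n(K,\LL).
\end{equation}
Put
\[
H^+_{n+1}(B,K,\LL)=\{y\in H_{n+1}(B,K,\LL)\mid\partial_*y\in H_n(K,\LL^+)\}.
\]
This subgroup contains the image of $j:H_{n+1}(B,\LL)\to H_{n+1}(B,K,\LL)$.

\begin{theorem}
There is $\eps_0>0$, depending only on $B$ and $n$, such that for
$0<\eps<\eps_0$ and all sufficiently small $\delta>0$ there is a map $a$
making the following square commute:
\[
\begin{CD}
H^+_{n+1}(B,K,\LL) @>a>> \St_{\eps,\delta}(K)\\
@VVV @VVV\\
H_{n+1}(B,K,\LL) @>b>> \St(K).
\end{CD}
\]
\end{theorem}

\begin{theorem}
The map $a$ is bijective. Together with the Poincar\'e duality bijections
$t$, it identifies the $\LL$-homology sequence of $p$ with the controlled
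surgery sequence. That is, the following diagram commutes and has exact rows:
{\small
\[
\setlength{\arraycolsep}{1.5pt}\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccccccc}
H_{n+1}(K,\LL^+)&\to&H_{n+1}(B,\LL)&\overset{j}{\to}&H^+_{n+1}(B,K,\LL)
&\overset{\partial_*}{\to}&H_n(K,\LL^+)&\to&H_n(B,\LL)\\
\uparrow t&&\|&&\downarrow a&&\uparrow t&&\|\\
{[\Sigma K,G/TOP]}&\to&H_{n+1}(B,\LL)&\to&\St_{\eps,\delta}(K)
&\to&{[K,G/TOP]}&\to&H_n(B,\LL).
\end{array}
\]}
\end{theorem}

We prove Theorem 2 in \S5 and finish Theorem 3 in \S6. They imply Theorem 1,
with the same $\eps$ and $\delta$: since $a$ is onto, every controlled
structure has the form $b(y)$ with $y\in H_{n+1}(B,K,\LL)$, and we push $y$
forward along $B\to B\pi$.

In \cite{HR1} a relative class is represented by a normal map, glued together
from manifold ads. Its reference map is made $UV^1$, and the controlled
$\pi$--$\pi$ theorem is applied. Independence of the choices is shown by
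handle arguments, with a separate treatment of the image of $j$. A related
comparison, for continuously controlled structures on a mapping cylinder, can
be found in \cite[\S4]{DFW}.

We go in the opposite direction, and these steps are then not needed. The
quadratic kernel of a $\delta$-equivalence $h$ bounds a locally Poincar\'e pair
$D$ over $B$. This pair has a relative homology class $[D]$. Its boundary is
contractible with control, so it also has a controlled obstruction
$\sigma(D)\in H_{n+1}(B,\LL)$. The inverse of $a$ is
\[
c(h)=[D]-j\sigma(D).
\]
Correcting an invariant of a null-cobordism so that it depends only on the
boundary is a classical device, familiar from the $\rho$-invariant
(cf.\ \cite[\S13B]{Wal}). The description of structures by kernel cycles is due
to Ranicki, and our proof of bijectivity is the usual five lemma argument for
surgery sequences (cf.\ \cite[\S18]{Ran2}). We rely on the two theories which
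are being compared, recalled in \S2 and \S3, and on no result of \cite{HR1}.

\section{$\LL$-homology classes and the map $b$}

We first replace $p$ by a pair of finite simplicial complexes $(P,Q)$. Let $Q$
be a triangulated normal disc bundle of $K$ in a Euclidean space
\cite[Essay III, \S4]{KiSi}, with zero section $i:K\to Q$. By \cite{Wes}, $B$
is homotopy equivalent to a finite complex $P_0$. Let $P$ be the simplicial
mapping cylinder of a simplicial approximation to $Q\to K\to B\simeq P_0$.
Then $Q\to K\to B$ extends to a homotopy equivalence $r:P\to B$, and $ri=p$.
We use $r$ and $i$ to identify the homology sequence of $(P,Q)$ with that of
$p$. We subdivide $P$ finely, as specified in \S3, and move $i$ slightly to make
it transverse to the dual cells of $Q$.

The following facts are from \cite[\S\S9--14, 18, 25]{Ran2}. See also
\cite[\S\S1--2]{Ran3} for the simple version and the composition formula.

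\subsection*{Cycles}
A $(\ZZ,P)$-module is a finitely generated based $\ZZ$-module
$\bigoplus_{\tau\in P}E(\tau)$. Morphisms send the summand of a simplex $\tau$
into the summands of the simplices containing $\tau$. A \emph{cycle over $P$} is
a quadratic Poincar\'e complex in this category. A \emph{pair over $P$} is a
quadratic Poincar\'e pair $D$ in it, with boundary cycle $\partial D$. Using
mapping cylinders, we always take $\partial D$ to be a based subcomplex of $D$.
A minus sign reverses the quadratic structure, and $\cup$ denotes union along a
common summand of the boundaries.

The group $H_m(P,\LL)$ is the cobordism group of $m$-dimensional cycles over
$P$. An $m$-dimensional pair $D$ over $P$ with boundary over $Q$ has a class
$[D]\in H_m(P,Q,\LL)$, and every class arises in this way. We have
$\partial_*[D]=[\partial D]$, and $j$ regards a cycle as a pair with zero
boundary. The class $[D]$ is additive under unions, and vanishes if $D$ lies
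over $Q$.

\subsection*{Kernels}
Normal maps have degree one. A normal map $f:M\to K$, made transverse to the
dual cells by a small homotopy, has a quadratic kernel $C(f)$, which is an
$n$-dimensional cycle over $Q$. Its chain complex is equivalent over $Q$ to the
desuspended mapping cone of the chain map induced by $f$. Likewise, a normal
bordism $F:V\to K\times I$ from $f$ to $f'$ has a kernel $C(F)$, extending any
choices made at the ends. It is a pair over $Q$, and we orient bordisms so that
\[
\partial C(F)=C(f)\oplus-C(f').
\]
The kernel of a composite of normal maps is equivalent over $Q$ to the direct
sum of their kernels. Taking the class of the kernel gives the Poincar\'e
duality bijections
\[
t:[K,G/TOP]\to H_n(K,\LL^+),\qquad t:[\Sigma K,G/TOP]\to H_{n+1}(K,\LL^+).
\]
Here $[\Sigma K,G/TOP]$ classifies the normal maps to $K\times I$ which are
homeomorphisms at both ends.

\subsection*{Structures}
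Passing to the universal cover turns a cycle or pair $D$ into a simple
Poincar\'e complex or pair $AD$ over $\ZZ[\pi]$. This induces the assembly map
$A$ to the simple Wall groups $L_*(\pi)$. Its relative group $S_n(K,\LL)$
consists of the cobordism classes $[C,N]$, where $C$ is an $n$-dimensional
cycle over $Q$ and $N$ is a simple null-cobordism of $AC$. With
$\omega:L_{n+1}(\pi)\to S_n(K,\LL)$ given by $\omega[N]=[0,N]$, we have
\begin{equation}\label{diff}
[C,N]-[C,N']=\omega[N\cup-N'].
\end{equation}
The structure invariant is an injection $s:\St(K)\to S_n(K,\LL)$. It is given by
$s(h)=[C(h),N]$, where $N$ is any null-cobordism which is contractible with
zero torsion.

By definition, $b$ is the homomorphism
\[
\bar b:H_{n+1}(B,K,\LL)\xleftarrow{\ \cong\ }S_{n+1}(B,K,\LL)
\xrightarrow{\ \partial_*\ }S_n(K,\LL)
\]
followed by a fixed left inverse of $s$. An element of the middle group is
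represented by a pair $D$ over $P$ with boundary over $Q$, a null-cobordism $N$
of $A\partial D$ over $\ZZ[\pi_1K]$, and a cobordism rel boundary from $AD$ to
$N$ over $\ZZ[\pi_1B]$. The two arrows send it to $[D]$ and $[\partial D,N]$.
As $\pi_1K=\pi_1B$, we can take $N=AD$ and the product cobordism. Thus
\begin{equation}\label{bbar}
\bar b[D]=[\partial D,AD],\qquad\text{and in particular}\qquad
\bar b\,j=\omega A.
\end{equation}

\section{Controlled surgery obstructions}

A complex \emph{over $B$} is a finite based $\ZZ$-complex whose basis elements
are located at points of $B$. A map or a quadratic structure has \emph{radius}
$<\rho$ if it only connects basis elements at distance $<\rho$. The radius of a
chain equivalence includes an inverse and the two homotopies. That of a
Poincar\'e complex or pair includes the differential, the structure and the
duality equivalence. Cycles and pairs over $P$ are regarded as lying over $B$
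by placing the summand of $\tau$ at the $r$-image of the barycentre of $\tau$.
Their radii tend to zero uniformly with the mesh of $P$.

\begin{known}[{\cite[\S\S3, 5]{PQR}, \cite[Theorem 8.4]{Qui}}]
There is $\rho>0$, depending only on $B$ and $n$, such that every quadratic
Poincar\'e complex $E$ over $B$ of dimension $m\in\{n,n+1\}$ and radius $<\rho$
has a class $\langle E\rangle\in H_m(B,\LL)$, with the following properties.
\begin{itemize}
\item[(A1)] The class is additive, and invariant under cobordisms and homotopy
equivalences of radius $<\rho$.
\item[(A2)] If $E$ is a cycle over $P$, then $\langle E\rangle=[E]$.
\item[(A3)] Lifting to the universal cover, again denoted by $A$, makes
equivalences of radius $<\rho$ simple, and $[AE]=A\langle E\rangle$ in
$L_m(\pi)$.
\end{itemize}
\end{known}

Here $\langle\ \rangle$ is the inverse of the isomorphism in \cite{PQR} from
$H_m(B,\LL)$ to a controlled $L$-group, for one fixed choice of control
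parameters. Simplicity is Quinn's vanishing theorem for controlled torsion. The
equation in (A3) holds because both sides are controlled cobordism invariants
and they agree on cycles.

Let $0<\delta\le\eps<\eps_0$. Choose the subdivision in \S2 so that cycles and
pairs over $P$ have radius $<\delta$, and keep $ri$ within $\delta$ of $p$.
\emph{Small} will mean of radius at most $\kappa\eps$, with $\kappa$ depending
only on $n$. Composites, mapping cones and unions preserve smallness
\cite[\S2]{RY2}. We perform a bounded number of these operations, so one
$\kappa$ serves throughout, and we require $\kappa\eps_0<\rho$.

Let $D$ be an $(n+1)$-dimensional pair over $P$ whose boundary $C$ has a small
contraction over $B$. Write $W_{\%}D=W\otimes_{\ZZ[\ZZ/2]}(D\otimes D)$, where
$W$ is the standard free resolution of $\ZZ$. The structure of the pair is a
chain $\varphi\in W_{\%}D$ whose boundary $\psi=d\varphi\in W_{\%}C$ is the
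structure of $C$. The contraction of $C$ induces a contraction of $W_{\%}C$
which preserves smallness (by the homotopy formula of \cite[I, \S1]{Ran1}).
Hence $\psi=d\chi$ for a small $\chi\in W_{\%}C$. Put
\[
\widehat D=(D,\varphi-\chi),\qquad
\sigma(D)=\langle\widehat D\rangle\in H_{n+1}(B,\LL).
\]
Note that $\widehat D$ is a small Poincar\'e complex: its duality map, followed
by the small equivalence $D\to D/C$, is the duality map of the pair. Two
choices of $\chi$ differ by a small cycle of $W_{\%}C$, hence by the boundary of
a small chain, so they give the same $\sigma(D)$.

\begin{lemma}\label{add}
For pairs whose boundaries have small contractions:
\begin{itemize}
\item[(I)] $\sigma(D\cup D')=\sigma(D)+\sigma(D')$ and $\sigma(-D)=-\sigma(D)$;
\item[(II)] $\sigma(D)=[D]$ if $\partial D=0$;
\item[(III)] $\sigma(D)=0$ if $D$ itself has a small contraction.
\end{itemize}
\end{lemma}

\begin{proof}
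Suppose the union is taken along $C_0$. Choose the chains $\chi$ separately on
each boundary summand, with opposite choices on the two copies of $C_0$. The
projection $D\oplus D'\to D\cup D'$ is degreewise split with kernel $C_0$, so
it is a small equivalence. The two chains on $C_0$ cancel under it. It is
therefore an equivalence from $\widehat D\oplus\widehat{D'}$ to
$\widehat{D\cup D'}$, and (A1) gives additivity. The other assertions are
immediate from (A1) and (A2).
\end{proof}

The kernel of a $\delta$-equivalence, or of any small homotopy equivalence, has
a small contraction, since the mapping cone of the induced chain map has one.
The \emph{controlled surgery obstruction} is the class of the quadratic kernel,
with its contractible boundary removed (cf.\ \cite[\S4]{PQR}, \cite{RY1}). For a
normal map $f:M\to K$, and for a normal bordism $F$ between
$\delta$-equivalences, it reads
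\[
\theta(f)=\langle C(f)\rangle\in H_n(B,\LL),\qquad
\theta(F)=\sigma(C(F))\in H_{n+1}(B,\LL).
\]
By (A2),
\begin{equation}\label{outer}
\theta=p_*t\qquad\text{on $[K,G/TOP]$ and on $[\Sigma K,G/TOP]$.}
\end{equation}
We use the exactness of the controlled surgery sequence in its geometric form.

\begin{known}[{\cite[Theorem 1 and \S4]{PQR}; cf.\ \cite{Fer},
\cite[\S3.1]{HR2}}]
For every sufficiently small $\alpha>0$ there is
$\beta=\beta(\alpha)\in(0,\alpha]$ such that:
\begin{itemize}
\item[(B1)] A normal map $f:M\to K$ with $\theta(f)=0$ is normally bordant to an
$\alpha$-equivalence.
\item[(B2)] For every $\beta$-equivalence $h$ and every $z\in H_{n+1}(B,\LL)$
there is a normal bordism $F$ from $h$ to an $\alpha$-equivalence with
$\theta(F)=z$.
\item[(B3)] Two $\beta$-equivalences joined by a normal bordism $F$ with
$\theta(F)=0$ are $\alpha$-related.
\end{itemize}
\end{known}

We take $\eps_0$ so small that Theorem B applies to all $\alpha<\eps_0$, and we
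take $\delta\le\beta(\eps)$. The maps in the lower row of Theorem 3 are, in
order, $\theta$, the realization (B2) starting from $\Id_K$, the normal
invariant, and $\theta$.

\begin{remarks}
We add two comments on conventions.

(I) In \cite{PQR} a normal map is made highly connected before its kernel is
taken. This does not change $\theta$, because the kernel of a normal bordism rel
boundary is a cobordism over $Q$. For a highly connected map, the structure of
the kernel is the one given by intersections and self-intersections of small
spheres; this is \cite[II, \S5]{Ran1}, applied over the unions of dual cells
which contain them.

(II) Since $\LL$ is periodic, finite complexes with modules in arbitrary degrees
are allowed. The bound $\rho$ does not depend on their length. Indeed, let $E$
be Poincar\'e of dimension $m$ and let $k=\lfloor m/2\rfloor$. For degree
reasons the structure of $E$ vanishes on $E/E_{\le k}$, so we can do algebraic
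surgery on the projection to this quotient. The result is equivalent to a
complex which is zero above degree $m-k$. By duality it has a contraction
$\Gamma$ below degree $k$, and replacing $\Gamma$ by $\Gamma d\Gamma$ gives
$\Gamma^2=0$. Folding by $d+\Gamma$ now moves all modules into degrees $k$ and
$k+1$ in one step. The same procedure applies to cobordisms rel boundary, and it
multiplies radii by an absolute constant.
\end{remarks}

\section{The map $c:\St_{\eps,\delta}(K)\to H^+_{n+1}(B,K,\LL)$}

Let $h:M\to K$ be a $\delta$-equivalence. Its kernel has a small contraction, so
by (A1) and (A2) its class in $H_n(P,\LL)=H_n(B,\LL)$ is zero. Choose a pair $D$
over $P$ with $\partial D=C(h)$, and define
\[
c(h)=[D]-j\sigma(D)\in H_{n+1}(B,K,\LL).
\]
Since $\partial_*j=0$, we have
\begin{equation}\label{bdry}
\partial_*c(h)=[C(h)]=t(h).
\end{equation}
In particular, $c(h)$ belongs to $H^+_{n+1}(B,K,\LL)$.

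\begin{lemma}\label{key}
Let $F$ be a normal bordism from a $\delta$-equivalence $h$ to a
$\delta$-equivalence $h'$. Then, for any choices in the definitions of $c(h)$
and $c(h')$,
\[
c(h')-c(h)=j\theta(F).
\]
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the chosen pairs. The union $Z=D'\cup C(F)\cup-D$ is a cycle
over $P$. By Lemma \ref{add},
\[
[Z]=\sigma(D')+\theta(F)-\sigma(D).
\]
On the other hand, $C(F)$ lies over $Q$, so $j[Z]=[D']-[D]$. Apply $j$ to the
first equation and compare it with the second.
\end{proof}

Suppose that $h$ and $h'$ are $\eps$-related, possibly equal. The homotopy gives
a normal bordism $F:M\times I\to K\times I$ between them. It is $\eps$-homotopic
to $h\times\Id_I$, so it is a small homotopy equivalence. Thus $\theta(F)=0$ by
Lemma \ref{add}(III), and $c(h)=c(h')$ by Lemma \ref{key}. Therefore $c(h)$
depends neither on the model of the kernel nor on $D$, and $c$ is well defined
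on $\St_{\eps,\delta}(K)$. For the identity we can take $D=0$, so $c(\Id_K)=0$.

\section{The map $a$ and the proof of Theorem 2}

\begin{lemma}\label{bij}
The map $c:\St_{\eps,\delta}(K)\to H^+_{n+1}(B,K,\LL)$ is bijective.
\end{lemma}

\begin{proof}
Let $y\in H^+_{n+1}(B,K,\LL)$. Then $\partial_*y=t(f)$ for a normal map $f$, and
$\theta(f)=p_*\partial_*y=0$ by \eqref{outer}. By (B1), $f$ is normally bordant
to a $\beta(\delta)$-equivalence $h$. By \eqref{bdry} we have
$\partial_*(y-c(h))=0$, so $y-c(h)=jz$ for some $z$. By (B2) there is a normal
bordism with obstruction $z$ from $h$ to a $\delta$-equivalence $h'$. Lemma
\ref{key} gives $c(h')=y$. Hence $c$ is onto.

Now suppose that $c(h)=c(h')$, where $h:M\to K$. By \eqref{bdry} and
\eqref{conn}, $h$ and $h'$ have the same normal invariant, so there is a normal
bordism $F$ from $h$ to $h'$. Lemma \ref{key} gives $j\theta(F)=0$. By
exactness, and because $h_*$ is an isomorphism,
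\[
\theta(F)=p_*h_*v\qquad\text{for some }v\in H_{n+1}(M,\LL).
\]
By \eqref{conn} and duality for $M$, there is a normal map $G:V\to M\times I$
which is a homeomorphism at both ends and has $t(G)=-v$. The composite
$(h\times\Id_I)G$ is a normal bordism from $h$ to itself, with kernel
$C(h\times\Id_I)\oplus C(G)$. By Lemma \ref{add} its obstruction is
$-p_*h_*v$. Gluing it to $F$ gives a normal bordism from $h$ to $h'$ with
obstruction zero. By (B3), $h$ and $h'$ are $\eps$-related.
\end{proof}

We define $a=c^{-1}$. Since $b$ is $\bar b$ followed by a left inverse of $s$,
Theorem 2 follows once we show that
\[
\bar b\,c(h)=s(h)
\]
for every $\delta$-equivalence $h$. Let $C=C(h)$, and let $D$ and $\chi$ be the
choices used to define $c(h)$. Let $N$ be the pair over $B$ given by the
inclusion $C\subset C$ with the structure $\chi$. It has a small contraction, so
$AN$ is a null-cobordism of $AC$ which is contractible with zero torsion. Hence
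$s(h)=[C,AN]$. Moreover, $D\cup-N=\widehat D$. Using \eqref{bbar}, \eqref{diff}
and (A3), we obtain
\[
\bar b[D]-s(h)=[C,AD]-[C,AN]=\omega[A\widehat D]=\omega A\sigma(D)
=\bar b\,j\sigma(D).
\]
Thus $s(h)=\bar b\bigl([D]-j\sigma(D)\bigr)=\bar b\,c(h)$. \qed

\section{Proof of Theorem 3}

The map $a$ is bijective by Lemma \ref{bij}. The first and the last square
commute by \eqref{outer}, and the third commutes by \eqref{bdry}. For the second
square, let $z\in H_{n+1}(B,\LL)$. Its image in $\St_{\eps,\delta}(K)$ is the
other end $h$ of a normal bordism from $\Id_K$ with obstruction $z$. By Lemma
\ref{key},
\[
c(h)=c(\Id_K)+jz=jz,
\]
that is, $a(jz)=[h]$.

The upper row is exact by \eqref{conn}, the definition of $H^+_{n+1}(B,K,\LL)$,
and the homology sequence of $p$. The vertical maps are bijections preserving
base points, so the lower row is exact as well. \qed

\begin{thebibliography}{Ran3}

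\bibitem[DFW]{DFW}
A. N. Dranishnikov, S. C. Ferry and S. Weinberger,
\emph{An infinite-dimensional phenomenon in finite-dimensional metric topology},
Camb. J. Math. \textbf{8} (2020), 95--147; arXiv:math/0611004.

\bibitem[Fer]{Fer}
S. C. Ferry, \emph{Epsilon-delta surgery over $\ZZ$},
Geom. Dedicata \textbf{148} (2010), 71--101.

\bibitem[HR1]{HR1}
F. Hegenbarth and D. Repov\v s,
\emph{Controlled homotopy equivalences and structure sets of manifolds},
Proc. Amer. Math. Soc. \textbf{142} (2014), 3987--3999; arXiv:1409.2970.

\bibitem[HR2]{HR2}
F. Hegenbarth and D. Repov\v s,
\emph{The Bryant--Ferry--Mio--Weinberger construction of generalized manifolds},
Geom. Topol. Monogr. \textbf{9} (2006), 17--32.

\bibitem[KiSi]{KiSi}
R. C. Kirby and L. C. Siebenmann,
\emph{Foundational Essays on Topological Manifolds, Smoothings, and
Triangulations}, Ann. of Math. Stud. 88, Princeton Univ. Press, 1977.

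\bibitem[PQR]{PQR}
E. K. Pedersen, F. Quinn and A. Ranicki,
\emph{Controlled surgery with trivial local fundamental groups},
High-Dimensional Manifold Topology, World Scientific, 2003, 421--426;
arXiv:math/0111269.

\bibitem[Qui]{Qui}
F. Quinn, \emph{Ends of maps, I}, Ann. of Math. \textbf{110} (1979), 275--331.

\bibitem[Ran1]{Ran1}
A. Ranicki, \emph{The algebraic theory of surgery I, II},
Proc. London Math. Soc. (3) \textbf{40} (1980), 87--192 and 193--283.

\bibitem[Ran2]{Ran2}
A. Ranicki, \emph{Algebraic $L$-Theory and Topological Manifolds},
Cambridge Tracts in Math. 102, Cambridge Univ. Press, 1992.

\bibitem[Ran3]{Ran3}
A. Ranicki, \emph{A composition formula for manifold structures},
Pure Appl. Math. Q. \textbf{5} (2009), 701--727; arXiv:math/0608705.

\bibitem[RY1]{RY1}
A. Ranicki and M. Yamasaki,
\emph{Symmetric and quadratic complexes with geometric control},
Proc. TGRC-KOSEF \textbf{3} (1993), 139--152.

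\bibitem[RY2]{RY2}
A. Ranicki and M. Yamasaki, \emph{Controlled $L$-theory},
Geom. Topol. Monogr. \textbf{9} (2006), 105--153.

\bibitem[Wal]{Wal}
C. T. C. Wall, \emph{Surgery on Compact Manifolds}, Academic Press, 1970.

\bibitem[Wes]{Wes}
J. E. West,
\emph{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of
Borsuk}, Ann. of Math. \textbf{106} (1977), 1--18.

\end{thebibliography}

\end{document}
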